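\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ta}{\tilde\alpha}

\begin{document}

\title[Band surgery on parallel torus links]{Band surgery on parallel $(2,2k)$-torus links\\ and Xer recombination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recombination on a DNA catenane is modeled by coherent band surgery. Darcy, Ishihara, Medikonduri and Shimokawa characterized the band surgeries between a genus one $2$-bridge knot and a $(2,2k)$-torus link, except for the parallel $(2,\pm4)$-torus link. We settle that case: only the trefoil and $7_2$ occur. More generally, for every $k\ge2$ we find all $2$-bridge knots of genus less than $k$ obtained from the parallel $(2,2k)$-torus link by a coherent band surgery, and show that each comes from a unique band. We also solve the tangle equations between genus one $2$-bridge knots and all genus one $2$-bridge links.
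\end{abstract}

\maketitle

\section{Introduction}

A site-specific recombinase cuts two short segments of DNA and rejoins the ends in a new way. In the tangle model \cite{ES}, the DNA away from these segments forms an unknown tangle $U$, and the substrate and product give two equations for $U$. When a two-component catenane becomes a knot, the local change is modeled by a coherent band surgery.

Darcy, Ishihara, Medikonduri and Shimokawa \cite{DIMS} solved these equations for a knot $N(\frac{4mn-1}{2m})$ and a $(2,2k)$-torus link with antiparallel orientation. For the parallel orientation they ruled out $|k|>2$ and left $|k|=2$ open. Buck, Ishihara, Rathbun and Shimokawa \cite{BIRS} later characterized the band surgeries on a parallel torus link which increase the Euler characteristic and have a \emph{fibered} product. This covers the trefoil, but no other knot that the signature permits in the open case. Tables for small knots are given in \cite{IS,BI}, and band surgeries from the trefoil to $(2,d)$-torus links are studied in \cite{LMV}.

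In this paper we remove the restriction on the orientation from the theorem of \cite{DIMS}. We deduce this from a classification, valid for all parallel $(2,d)$-torus links, of the $2$-bridge products with larger Euler characteristic, fibered or not. A second theorem replaces the torus link by an arbitrary $2$-bridge link of genus one.

Section \ref{tangles} fixes notation. The results are stated in section \ref{result} and applied to Xer recombination in section \ref{xer}. Sections \ref{proof} and \ref{genusone} contain the proofs, and section \ref{summary} says what is not covered.

\section{Tangles and 2-bridge knots and links}\label{tangles}

We use the conventions of \cite{D,DIMS} for the numerator closure $N(T)$, the tangle sum and the circle product. In particular $T\circ(h,0)$ is $T$ with $h$ vertical half twists added, so $\frac ab\circ(h,0)=\frac a{b+ha}$. Replacing $(U,w)$ by $(U\circ(h,0),w-h)$ changes neither $N(U+0)$ nor $N(U+\frac1w)$ \cite{D}. These two links differ by a band surgery, which is \emph{coherent} if their orientations agree off the band. A \emph{generalized Montesinos tangle} is a circle product of a sum of rational tangles with a sequence of integers.

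For nonzero even integers $b_1,\dots,b_g$, let $L(b_1,\dots,b_g)$ be the oriented boundary of a linear plumbing of unknotted annuli with $b_1,\dots,b_g$ half twists. The handedness is chosen so that the underlying link is $N(-b)$, where $b=b_1-1/(b_2-\cdots-1/b_g)$. Every non-trivial oriented $2$-bridge link has this form, and the sequence is unique up to reversal. Write $x^{[i]}$ for $i$ consecutive copies of $x$. Then $N(\frac{4mn-1}{2m})=L(-2n,-2m)$ for $mn\ne0$, and
\[T_d=L(2^{[d-1]})=N(d)\]
is the \emph{parallel} $(2,d)$-torus link. The linking number of $T_{2k}$ is $k$.

Let $\chi(L)$ be the largest Euler characteristic of a Seifert surface for $L$ without closed components. A surface realizing it is called \emph{minimal}. Thus $\chi(T_d)=2-d$.

\begin{thm}\label{known}
\begin{enumerate}
\item \cite{Mu} A coherent band surgery changes the signature by at most one.
\item \cite{ST,HS} If $L'$ is obtained from $L$ by a coherent band surgery and $\chi(L')>\chi(L)$, then the band lies in a minimal Seifert surface for $L$.
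\item \cite{HT,Sa} Every minimal Seifert surface for $L(b_1,\dots,b_g)$ is a linear plumbing of unknotted annuli with $b_1,\dots,b_g$ half twists.
\end{enumerate}
\end{thm}

\section{Statement of Main Theorems: Characterization of band surgery}\label{result}

Cases (1)--(4) of the first theorem, and the absence of solutions with linking number $k$ when $|k|>2$, are \cite[Theorem 3.1]{DIMS}. We include them so that the list is complete.

\begin{thm}\label{main}
Suppose $N(U+0)=N(\frac{4mn-1}{2m})$ and $N(U+\frac1w)=N(2k)$, oriented so that the band surgery is coherent. If $N(2k)$ has linking number $-k$, then one of the following holds.
\begin{enumerate}
\item[(1)] $k=m$ and $U=\frac{4mn-1}{2m-w(4mn-1)}$.
\item[(2)] $k=n$ and $U=\frac{4mn-1}{2n-w(4mn-1)}$.
\item[(3)] $k=m+n+1$ and $U=(\frac{-1}{2m+1}+\frac{-1}{2n+1})\circ(1,-w-1,0)$.
\item[(4)] $k=m+n-1$ and $U=(\frac{-1}{2m-1}+\frac{-1}{2n-1})\circ(-1,-w+1,0)$.
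\end{enumerate}
If $N(2k)$ has linking number $k$ and $|k|\ge2$, then $k=2\varepsilon$ with $\varepsilon=\pm1$, and one of the following holds.
\begin{enumerate}
\item[(5)] $m=n=-\varepsilon$ and $U=\frac3{4\varepsilon-3w}$.
\item[(6)] $\{m,n\}=\{-\varepsilon,-3\varepsilon\}$ and $U=(\frac\varepsilon3+\frac{2\varepsilon}5)\circ(-w-\varepsilon,0)$.
\end{enumerate}
In (3), (4) and (6) the two summands may be taken in either order. Cases (5) and (6) both occur.
\end{thm}

The knot in (5) is the trefoil and the knot in (6) is $7_2$. They form the case $d=4$ of the next theorem. Two bands on $T_d$ are \emph{equivalent} if they are related by an orientation preserving homeomorphism of $S^3$ preserving $T_d$.

\begin{thm}\label{parallel}
Let $d\ge3$, and let $L$ be an oriented $2$-bridge knot or link with $\chi(L)>\chi(T_d)$. Then $L$ is obtained from $T_d$ by a coherent band surgery if and only if it is one of the following.
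\begin{enumerate}
\item $L(2^{[d-2]})=T_{d-1}$.
\item $L(2^{[i]},6,2^{[j]})$, where $i,j\ge0$ and $i+j=d-3$.
\item $L(2,2,4,2^{[d-5]})$, where $d\ge5$.
\item $L(4,2^{[d-5]},4,2)$, where $d\ge5$.
\end{enumerate}
If $d$ is even, then in each case the band is unique up to equivalence.
\end{thm}

The bands are given explicitly in \eqref{arcs}. Case (1) is due to \cite{BIRS}, and case (3) with $d=6$ occurs as an example in \cite{BI}.

\begin{thm}\label{gone}
Let $K=N(\frac{4mn-1}{2m})$, and let $L=L(2a,2b,2c)$ be any two-component $2$-bridge link of genus one. If $N(U+0)=K$, $N(U+\frac1w)=L$ and the band surgery is coherent, then $U$ is a generalized Montesinos tangle.
\end{thm}

All generalized Montesinos solutions are listed in \cite[Theorem 3]{D}, so Theorem \ref{gone} solves these equations.

\begin{rem}\label{sharp}
Theorem \ref{gone} fails for knots of genus two. By \cite[Theorem 3]{D}, a generalized Montesinos solution between $N(d)$ and a $2$-bridge link of determinant $z$ requires $z=|p(p-dq)\pm d|$ for some integers $p,q$. For $T_5$ and $L(2,2,4)$ we have $z=10$, so $|p(p-5q)|$ would be $5$ or $15$. This is impossible, since $p(p-5q)$ is divisible by $25$ whenever it is divisible by $5$. The same argument applies to $T_{10}$ and $L(2,2,4,2^{[5]})$, where $z=45$.
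\end{rem}

\section{Results on Xer recombination on DNA catenanes}\label{xer}

XerCD-\emph{dif}-FtsK recombination unlinks parallel $(2,2k)$-catenanes, and the proposed pathway removes one crossing in each round \cite{G}. Theorem \ref{parallel} lists the $2$-bridge alternatives for a first round that does not raise the genus.

\begin{cor}
For $k\ge3$, exactly $k+2$ two-bridge knots of genus less than $k$ are obtained from $T_{2k}$ by a coherent band surgery. One has $2k-1$ crossings, one has $2k+1$ crossings, and the other $k$ have $2k+3$ crossings. Each determines the band. For $k=3$ they are $5_1$, $7_5$, $9_4$, $9_7$ and $9_{18}$.
\end{cor}

\begin{proof}
Case (2) of Theorem \ref{parallel} gives $k-1$ knots, and the other cases give one each. If all $b_i\ge2$, then $L(b_1,\dots,b_g)$ has crossing number $\sum b_i-g+1$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{parallel}}\label{proof}

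As in \cite{BIRS}, we view the band as an arc on the fiber surface and compare it with its image under the monodromy. We first bound the twisting of the product, then find the homology class of the arc, and finally find the arc itself.

\subsection{The fiber surface}

The fiber surface $F$ of $T_d$ is its only minimal Seifert surface. It consists of an upper and a lower disk joined by half-twisted strips indexed by $\Z/d$. Call the cocore of the $j$th strip the \emph{side} $j$. The sides cut $F$ into two polygons. Let $x^+$ and $x^-$ be the \emph{corners} (arcs of $\partial F$) of the upper and lower polygon between the sides $x$ and $x+1$. Along $\partial F$ the corners occur in the order $x^+,(x+1)^-,(x+2)^+,\dots$.

Rotations of $S^3$ realize all dihedral permutations of the strips. A further rotation $\iota$ preserves each side, exchanges the polygons, and acts on homology by $-1$. We call the elements of the group they generate \emph{symmetries}.

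Counting passages through the strips identifies $H_1(F)$ with $\{z\in\Z^d:\sum z_j=0\}$. With suitable sign conventions the Seifert form is
\[\ip z{z'}=\sum_{i\le j}z_iz'_j,\qquad Q(z):=\ip zz=\tfrac12\sum z_j^2 .\]
The \emph{class} of an oriented arc $\kappa$ is the vector $\sigma\in\Z^d$, defined modulo constant vectors, with $\kappa\cdot z=\sum\sigma_jz_j$.

Write $(x^\pm;j_1,\dots,j_s;y^\pm)$ for the arc from one corner to another that crosses the sides $j_1,\dots,j_s$ in turn. The arcs $(x^+;;y^+)$ and $(y^-;;x^-)$ both have as class the indicator function of $\{x+1,\dots,y\}$, and classes add under concatenation along $\partial F$. The four cases of Theorem \ref{parallel} will come from cutting $F$ along the following arcs.
\begin{equation}\label{arcs}
\begin{aligned}
\alpha_1&=(0^+;;1^+),&\sigma&=(1,0^{[d-1]}),\\
\alpha_2&=(0^+;i+2;0^-),&\sigma&=(2^{[i+1]},1,0^{[j+1]}),\\
\alpha_3&=(0^+;4;2^-),&\sigma&=(1,1,2,1,0^{[d-4]}),\\
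\alpha_4&=(0^+;4,2;3^+),&\sigma&=(1,2,3,1,0^{[d-4]}).
\end{aligned}
\end{equation}

Let $h$ be the monodromy, fixing $\partial F$ pointwise. We normalize it so that the negative push-off of a path $\kappa$ is homotopic, in the exterior of $F$, to the positive push-off of $h(\kappa)$. Put $r(\kappa)=[h(\kappa)-\kappa]\in H_1(F)$. The positive and negative push-offs of $r(\kappa)$ are homologous to the boundaries of $\kappa\times I$ and $h(\kappa)\times I$. Hence, for a suitable sign of the intersection pairing,
\begin{equation}\label{var}
\ip{r(\kappa)}z=\kappa\cdot z,\qquad \ip z{r(\kappa)}=h(\kappa)\cdot z,\qquad r(\kappa)_j=\sigma_j-\sigma_{j-1}.
\end{equation}
We write $Q(\kappa)=Q(r(\kappa))$. An essential arc that crosses no side has $Q=1$. An arc $(x^\pm;j;y^\mp)$ whose crossing cannot be removed has $Q=2$ if $x\ne y$, and $Q=3$ if $x=y$.

Now suppose that $L$ is as in Theorem \ref{parallel} and is obtained from $T_d$ by a coherent band surgery. By Theorem \ref{known}(2), $L$ bounds the surface $F'$ obtained by cutting $F$ along an arc $\alpha$, and $\alpha$ determines the band. The signature shows that $L$ is not an unlink. So $L$ has nonzero determinant and $F'$ is connected. Since $Q$ is definite on $H_1(F')$, the surface $F'$ is minimal. By Theorem \ref{known}(3) it is a linear plumbing, and
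\[L=L(2a_1,\dots,2a_g),\qquad g=d-2,\quad a_i\ge1 .\]
Call an index $i$ \emph{heavy} if $a_i>1$, and \emph{light} otherwise.

\subsection{The heavy indices}

Orient $\alpha$ from $p$ to $q$. Put $\beta=h(\alpha)$ in minimal position with $\alpha$, and let $r=r(\alpha)\neq0$. The map $h$ is a product of Dehn twists of one sign, so $\beta$ turns the same way from $\alpha$ at both ends \cite{HKM}. That is, it leaves $p$ on one side of $\alpha$ and arrives at $q$ from the other.

Let $p=p_0,p_1,\dots,p_\nu=q$ be the points of $\alpha\cap\beta$ in their order along $\beta$. Let $\pi(i)\in\{0,\dots,\nu\}$ be the position of $p_i$ along $\alpha$. Let $\beta_i$ be the subarc of $\beta$ from $p_{i-1}$ to $p_i$. Let $\ell_i\in H_1(F)$ be the class of the loop which follows $\beta$ from $p$ to $p_i$ and returns along $\alpha$. We call $\ell_i-\ell_{i-1}$ the $i$th \emph{step}.

\begin{prop}\label{weights}
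We have $\nu=a_1\cdots a_g$, and
\begin{equation}\label{pos}
\ip r{\ell_i}=i,\qquad \ip{\ell_i}r=\pi(i).
\end{equation}
The list of the $a_i>1$ is empty, $(2)$, $(3)$ or $(2,2)$. If $\nu\ge3$, then after reversing $\alpha$ if necessary:
\begin{enumerate}
\item[(a)] $\pi$ is the transposition of $\nu-2$ and $\nu-1$;
\item[(b)] $\beta_{\nu-2}$ and $\beta_\nu$ are parallel in $F'$;
\item[(c)] $Q(r-\ell_{\nu-2})=Q(r-\ell_{\nu-1})=1$.
\end{enumerate}
\end{prop}

Note that \eqref{pos} gives $Q(r)=\nu$ and
\begin{equation}\label{comp}
Q(r-\ell_i)=\nu-i-\pi(i)+Q(\ell_i).
\end{equation}
The proof uses Stallings folding \cite{St}. For a related study of Seifert surface exteriors through free groups, see \cite{MNR}.

\begin{lemma}\label{fold}
Let $G=G_1*\langle x\rangle$ be free of finite rank, and let $H_1\le G_1$ be finitely generated. Let $H=\langle H_1,\xi x^a\eta\rangle$, where $\xi,\eta\in G_1$ and $a\ge2$. If $\langle H,t\rangle=G$, then $t\in H\xi x^{\pm f}\xi^{-1}H$, where either
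\begin{enumerate}
\item[(i)] $H_1=G_1$, $0<f<a$ and $\gcd(f,a)=1$; or
\item[(ii)] $\xi\eta\notin H_1$, $f=1$ and $\langle H_1,\xi\eta\rangle=G_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be the folded based graph of $H_1$, enlarged to contain the paths $\xi$ and $\eta^{-1}$ from the base point. Call their endpoints $z_0$ and $z_a$. These coincide exactly when $\xi\eta\in H_1$. Adding a path $z_0,z_1,\dots,z_a$ of $x$-edges gives a folded graph $\Gamma$ for $H$.

Attaching a loop labeled $t$ and folding must give a graph with one vertex, so $\Gamma$ does not embed in the result. Hence $t=w_1w_2^{-1}$, where $w_1,w_2$ label paths in $\Gamma$ from the base point to two distinct vertices. Identifying these two vertices and folding gives a graph with one vertex.

If both vertices lie in $\Gamma_1$, all folds take place in $\Gamma_1$, and $z_1$ remains a separate vertex. If one is in the interior of the $x$-path and the other is off that path, no fold occurs, and at least two vertices remain. So they are $z_i$ and $z_j$, not both in $\Gamma_1$. Then $t\in H\xi x^{\pm f}\xi^{-1}H$ with $f=|i-j|$.

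If $z_0=z_a$, the $x$-edges fold to a cycle of length $\gcd(f,a)$ and $\Gamma_1$ is unchanged. This gives (i). If $z_0\ne z_a$, they fold to a cycle of length $f$. Further folds occur only if $z_0$ and $z_a$ have been identified, and these folds take place in $\Gamma_1$. So the cycle survives, $f=1$, and we have (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{weights}]
\emph{Step 1: the group of $F'$.} Let $G$ be the fundamental group of the exterior of $F'$. The positive push-off embeds $H=\pi_1(F')$ in $G$.

Span the cores of the plumbed annuli by disks, with consecutive disks meeting only where the two cores cross. These disks cut the exterior into a ball. Let $x_1,\dots,x_g$ be the dual basis of $G$. Use as base point a path along the cores through all the crossing points, and slide the full twists of the annuli off this path. At each crossing point the positive normal points into exactly one of the two disks, and the push-off of the other core pierces that disk once. So the cores give a basis of $H$ of the form
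\[y_i=\xi_ix_i^{a_i}\eta_i,\qquad \xi_i\in\{1,x_{i-1}^{\pm1}\},\quad \eta_i\in\{1,x_{i+1}^{\pm1}\},\]
where at most one of $\eta_i,\xi_{i+1}$ is non-trivial, and $\xi_1=\eta_g=1$. For $z\in H_1(F)$, the number $\ip z{[y_i]}$ is the exponent sum of $x_i$ in the push-off of $z$.

The exterior of $F$ is a product. The exterior of $F'$ is obtained from it by attaching a $2$-handle along the boundary of $\alpha\times I$. Writing $\pi_1(F)=H*\langle t\rangle$, where $t$ crosses $\alpha$ once, we obtain
\[G=(H*\langle t\rangle)/\langle\!\langle\beta\alpha^{-1}\rangle\!\rangle .\]
We are free to replace $t$ by any element of $Ht^{\pm1}H$.

\emph{Step 2: a relator.} We find a primitive element $R$ of $H*\langle t\rangle$ that is trivial in $G$, and in which $t$ occurs $a_1\cdots a_g$ times, always with exponent $+1$.

Draw an arrow $i\to j$ if $j\neq i$ and $x_j$ occurs in $y_i$. If a light index $i$ has no incoming arrow, replace the basis element $x_i$ by $y_i$. This erases the arrows leaving $i$ and changes no other word. If all indices are light, repeating this shows that $H=G$, and we may arrange that $R=t$. Otherwise we reach a heavy index $s$ with no incoming arrow.

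Apply Lemma \ref{fold} with $x=x_s$ and $a=a_s$, where $G_1$ and $H_1$ are generated by the $x_i$ and the $y_i$ with $i\ne s$. Since the arrows form no cycle, $H_1=G_1$ if and only if $s$ is the only heavy index.

In case (i), we may assume that $t$ maps to $x^f$, with $0<f\le a/2$. The element $y=\xi_s^{-1}y_s\eta_s^{-1}$ of $H$ maps to $x^a$. Take
\[R=\prod_{i=1}^a t\,y^{-\epsilon_i},\qquad \epsilon_i=\lfloor if/a\rfloor-\lfloor(i-1)f/a\rfloor\in\{0,1\},\]
which is primitive in $\langle t,y\rangle$ by \cite{OZ}.

In case (ii), split $G_1=G_-*G_+$ and $H_1=H_-*H_+$ according to whether $i<s$ or $i>s$. Then $\Gamma_1$ is a wedge of two graphs with disjoint alphabets, one containing $z_0$ and the other $z_a$. If neither $z_0$ nor $z_a$ were the base point, identifying them would cause no fold and leave at least two vertices. So, after reversing the chain if necessary, $\xi_s\in H_-$. Then $H_-=G_-$ and $\langle H_+,\eta_s\rangle=G_+$. Replace $y_s$ by $\xi_s^{-1}y_s$, and choose $t$ to map to $x_s$.

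Let $s\to s+1\to\dots\to e$ be a maximal chain of arrows. Killing $x_{s+1},\dots,x_e$ in $G_+$ and abelianizing shows that $a_i=1$ for $i>e$. So all heavy indices lie in $[s,e]$. After inverting some pairs $(x_j,y_j)$, we have $x_{j+1}=y_j^{-1}x_j^{a_j}$ or $x_{j+1}=x_j^{a_j}y_j^{-1}$ for $s\le j\le e$, where $x_{e+1}$ is to be read as $1$. Put $t_s=t$, and define $t_{j+1}$ from $t_j$ and $y_j$ by the same formulas. Replacing $y_j$ by $t_{j+1}$ in turn is a sequence of Nielsen moves, so $R=t_{e+1}$ is as required.

\emph{Step 3: proof of \eqref{pos}.} Free groups of finite rank are Hopfian, so $R$ normally generates the kernel of $H*\langle t\rangle\to G$. By a theorem of Magnus \cite[II.5.8]{LS}, $\beta\alpha^{-1}$ is conjugate to $R^{\pm1}$. After reversing $\alpha$ if necessary, it is conjugate to $R$.

Reading along $\beta$ expresses $\beta\alpha^{-1}$ as a cyclic word with one letter $t^{\pm1}$ for each interior point $p_i$, and one more, the \emph{cut letter}, for the two endpoints. The arcs $\beta_i$ give the elements of $H$ between these letters. This word is cyclically reduced because there are no bigons. Hence $\nu=a_1\cdots a_g$, and all crossings have the same sign. Two arcs $\beta_i$ that give the same element of $H$ are parallel.

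All steps therefore have the same intersection number $\pm1$ with $\alpha$. These numbers add up to $\alpha\cdot r=Q(r)>0$, so they equal $1$. By \eqref{var} this gives $\ip r{\ell_i}=i$. Exchanging the roles of $\alpha$ and $\beta$ gives $\ip{\ell_i}r=\pi(i)$.

\emph{Step 4: one heavy index.} Here $\nu=a$. Put $\tau=[t]$ and $c=[y]$. Then $r=\nu\tau-fc$ and $\ip\tau c=f$, so
\[\ip\tau r=\nu Q(\tau)-f^2 .\]
The steps are $\tau$ and $\tau-c$, and $\ip cr\equiv-f\ip cc=-f\nu\equiv0\pmod\nu$. So $\pi(i)\equiv\delta i\pmod\nu$, where $\delta\equiv-f^2$ is a unit.

The arcs $\beta_i$ form two parallel families, of sizes $f$ and $\nu-f$. The initial points of one family are consecutive along $\alpha$. So are its terminal points, and they come in the same order. Let $\mu$ be the size of the family containing $\beta_1$. The two families end on $\alpha$ either in the order in which they start, or in the opposite order. Accordingly $\delta\equiv1$ or $\delta\equiv1-\mu$.

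Suppose $2\le f\le\nu-2$. The set $\{i:\epsilon_i=1\}\subset\Z/\nu$ is an arithmetic progression of length $f$ with difference $f^{-1}$. By the previous paragraph it is also one with difference $\delta^{-1}$. An interval $I\subset\Z/\nu$ of this length has $|I\setminus(I+u)|=1$ only for $u=\pm1$. Hence $\delta\equiv\pm f$, and so $f\equiv\mp1$, a contradiction.

Thus $f=1$, $\delta\equiv-1$ and $\mu\equiv\pm1$. It follows that either $\nu=2$, or $\nu=3$ and $\mu=2$. In the latter case $\pi(1)=2$, $\pi(2)=1$, and $\beta_1,\beta_3$ are parallel with step $\tau$. Then $3Q(\tau)-1=2$, so $Q(\tau)=1$. Now (c) follows from \eqref{comp}.

\emph{Step 5: several heavy indices.} Put $\tau_j=[t_j]$ and $\nu_j=a_s\cdots a_{j-1}$. For $s\le i,j\le e$ we have $\tau_{i+1}=a_i\tau_i-[y_i]$ and $\ip{\tau_j}{[y_i]}=\delta_{ij}$. Therefore
\begin{equation}\label{tau}
Q(\tau_j)=\nu_j\ip{\tau_j}{\tau_s},\qquad \ip{\tau_j}r=\nu\ip{\tau_j}{\tau_s}-\nu/\nu_{j+1}.
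\end{equation}
Since $Q$ is positive definite, $\ip{\tau_j}{\tau_s}\ge1$. Hence $\ip{\tau_j}r\ge\nu-\nu/\nu_{j+1}$. On the other hand, by \eqref{pos}, any sum $z$ of consecutive steps satisfies $\ip zr\le\nu$.

Let $s'$ be the next heavy index after $s$, and put $a'=a_{s'}$. The word $R$ consists of $\nu/a\ge2$ blocks $t^a$, and one of them does not contain the cut letter. If $a\ge3$, that block gives two consecutive steps $\tau_s$. This is impossible, because $2(\nu-\nu/a)>\nu$. So $a=2$.

Two consecutive blocks in a copy of $t_{s'}^{a'}$ form a subword $tt\,w\,tt$ with $w\in H$. Its three steps add up to $\tau_s+\tau_{s'}$, and
\[\ip{\tau_s+\tau_{s'}}r\ge\frac\nu2+\nu-\frac\nu{2a'}>\nu .\]
So the cut letter is one of the two middle letters $t$ of this subword. Different pairs of consecutive blocks have different middle letters, so there is only one such pair. Hence $a'=2$ and $\nu=4$.

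Up to reversing $\alpha$, the cut letter is the second $t$. Then $\beta_2$ and $\beta_4$ are parallel with step $\tau_s$, and $\ell_2=\tau_{s'}$. By \eqref{tau} and the upper bound, $\ip{\tau_s}r=2$, $\ip{\tau_{s'}}r=3$, $Q(\tau_s)=1$ and $Q(\tau_{s'})=2$. This gives (a), and \eqref{comp} gives (c).
\end{proof}

\subsection{The class of the arc}

The next step is a lattice embedding argument, of the kind used in \cite{Li}.

\begin{prop}\label{class}
The link $L$ is one of the links (1)--(4) of Theorem \ref{parallel}. Up to symmetry, the class $\sigma$ of $\alpha$ is that of the corresponding arc in \eqref{arcs}.
\end{prop}

\begin{proof}
Let $(\ ,\ )$ be the standard inner product on $\Z^d$, which is the symmetrized Seifert form. The lattice $\Lambda=H_1(F')$ consists of the vectors orthogonal to $\sigma$ and to $(1,\dots,1)$. The cores $c_i$ form a basis of it, with $(c_i,c_i)=2a_i$, $(c_i,c_{i+1})=\pm1$, and all other products zero.

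The roots of $\Lambda$, that is, the vectors of square $2$, are the differences $e_i-e_j$ with $\sigma_i=\sigma_j$. They are also the roots in the spans of the runs of consecutive light indices. Call a nonempty level set of $\sigma$ a \emph{level}. Then a run of length $l\geq1$ corresponds to a level of size $l+1$, and all other levels are singletons. Counting coordinates shows that if there are $u$ heavy indices, there are $u+2$ levels.

We have $\sum(\sigma_j-\sigma_{j-1})^2=2\nu\le8$. The differences are coprime, because $\alpha$ is non-separating. So at most one difference has absolute value $2$, and none is larger. Hence we may take the values of $\sigma$ to be $0,\dots,u+1$. Let $n_i$ be the size of level $i$. If $u=0$, one of the two levels is a singleton, and we have (1).

Suppose $u=1$, so that $L=L(2^{[i]},2a,2^{[j]})$ with $a=\nu$. Put $I=i+1$ and $J=j+1$. Computing $\det\Lambda$ from $\sigma$ and from the basis gives
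\[n_0n_1+n_1n_2+4n_0n_2=(2a-2)IJ+I+J .\]
If $n_1=1$, then $\{n_0,n_2\}=\{I,J\}$ and $a=3$. The differences are $\pm(1,1,-2)$ and zeros, which gives (2). Otherwise we may assume that $n_2=1$ and $\{n_0,n_1\}=\{I,J\}$. The equation becomes $(2a-3)n_1=3$, so $a=2$ and $n_1=3$. There are exactly four nonzero differences, all $\pm1$, and this gives (3).

Suppose $u=2$. The two heavy cores $c,c'$ each have four nonzero entries, all $\pm1$. They separate three runs, possibly empty. Assign distinct levels $I,J,K$ to these runs in order, using singletons for empty runs. The fourth level is a singleton. Then:
\begin{itemize}
\item $c$ is constant on $K$, and $c'$ is constant on $I$;
\item on $I$ and $J$, the vector $c$ is constant off one coordinate, and it is non-constant unless the level is a singleton; the same holds for $c'$ on $J$ and $K$;
\item $(c,c')=\pm1$ if $|J|=1$, and $(c,c')=0$ otherwise.
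\end{itemize}
Summing the coordinates over each level maps $c,c'$ to a basis of $\{z\in\Z^4:\sum z_i=\sum iz_i=0\}$. Up to sign, their images are two of
\[(1,-2,1,0),\qquad(0,1,-2,1),\qquad(1,-1,-1,1).\]
Reversing the chain and replacing $\sigma$ by $3-\sigma$ if necessary, let $c$ have the first image. Then $c'$ is non-constant on level $1$, so this level is not $I$. As $c$ has two entries $-1$ there, level $1$ is either $K$, of size $2$, or $J$, of size $3$.

Suppose $c'$ has image $(0,1,-2,1)$. In the same way, level $2$ is either $I$, of size $2$, or $J$, of size $3$. Only levels $1$ and $2$ contribute to $(c,c')$. A level of size $2$ contributes $-1$, and one of size $3$ contributes $-1$ or $0$. So either $(c,c')=-2$, or $|J|=3$ and $(c,c')<0$. Both are impossible.

Thus $c'$ has image $(1,-1,-1,1)$. It has one nonzero entry on each level, so $|I|=1$. We have $(c,c')=\delta_0+\delta_1-\delta_2$, where $\delta_i\in\{0,1\}$ records whether the supports meet on level $i$.

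If level $1$ is $J$, then levels $0$ and $2$ are singletons, since $c$ is constant on $K$. So $\delta_1=0$, and $c+c'$ is constant on $J$. This is impossible, since $c$ and $c'$ meet different ends of the middle run. So level $1$ is $K$, and $\delta_1=1$. If $|J|>1$, then $J$ is not level $3$, where $c$ vanishes. Nor is it level $2$, which would give $(c,c')=2-\delta_2$.

Hence $(n_0,n_1,n_2,n_3)=(d-4,2,1,1)$ and $L=L(4,2^{[d-5]},4,2)$. By the bound on the differences, the entry $3$ of $\sigma$ has neighbors $2$ and $1$, and the other neighbor of $2$ is $1$. This gives (4).
\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
Cutting $F$ along any arc in \eqref{arcs} gives a surface bounded by a $2$-bridge link.
\end{prop}

\begin{proof}
This is clear for $\alpha_1$. In the other cases we show that the double branched cover has cyclic fundamental group. That group is finite, because $Q$ is definite. So the cover is a lens space by geometrization, and the link is $2$-bridge by \cite{HR}. The group in question has index two in the quotient $O$ of the link group by the squares of meridians.

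Draw $F$ as a checkerboard surface, with white region $E_x$ between the strips $x$ and $x+1$. The arc cuts the upper polygon into pieces $A_i$ and the lower polygon into pieces $B_i$. Denote by the same letter a path from above the diagram to below it through that region or piece, and normalize by $E_0=1$.

Van Kampen's theorem gives the following version of the Dehn presentation of the link group, up to mirror image. Each part of strip $j$ that joins a piece $A$ to a piece $B$ gives a relation
\[B=E_jA^{-1}E_{j-1}.\]
There is one more relation, from the $2$-handle. It is obtained by starting with the initial region of the arc, applying the same rule at each side crossed, and equating the result with the terminal region.

When a strip is cut in two, its half twist joins the upper left to the lower right, and the upper right to the lower left. If a piece $C$ has a corner on $E_x$, then $C^{-1}E_x$ is a meridian. So in $O$, a piece with a corner on $E_0$ is an involution, and it inverts each $E_x$ on which it has a corner.

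\emph{The arc $\alpha_2$.} Put $l=i+2$. Let $A_0,B_0$ be the pieces that meet the strips $l+1,\dots,d$. These strips express $E_l,\dots,E_{d-1}$ in terms of $A_0,B_0$. The handle gives $E_{l-1}=E_l^{-1}$. The two halves of strip $l$ give the other two pieces, and the remaining strips give the remaining $E_x$. So $O$ is generated by two meridians and is dihedral.

\emph{The arc $\alpha_3$.} We use the equivalent arc $(2^+;4;0^-)$. The strips join the following pairs of pieces:
\[1,2:(A_0,B_1);\quad 3:(A_1,B_1);\quad 4:(A_0,B_1),(A_1,B_0);\quad 5,\dots,d:(A_0,B_0).\]
Put $z=E_1=B_1A_0$ and $\omega=E_4$. Then $A_0$ inverts $z$ and $\omega$. Also $E_2=z^2$ and $E_3=A_0\omega^{-1}B_1=\omega z^{-1}$. The remaining generators are words in $A_0,z,\omega$. The handle relation $E_4E_2^{-1}E_3=1$ says that $z=(\omega z^{-2})^{-2}$. So $\langle z,\omega\rangle$ is cyclic and $O$ is dihedral.

\emph{The arc $\alpha_4$.} The strips join
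\begin{gather*}
1:(A_1,B_0);\qquad 2:(A_1,B_1),(A_2,B_0);\qquad 3:(A_2,B_1);\\
4:(A_1,B_0),(A_0,B_1);\qquad 5,\dots,d:(A_0,B_0).
\end{gather*}
Put $B=B_0$, $z=E_1=BA_1$ and $\omega=E_4$, so that $B$ inverts $z$ and $\omega$. Put $X=z\omega^{-1}$ and $Y=z^2\omega^{-1}$.

Strip $4$ gives $E_3=z^{-1}\omega$. The handle relation $E_4E_3=E_2E_3^{-1}E_1$ gives $E_2=X^{-1}Y^{-1}\omega$. Strip $2$ gives $B_1=E_2Bz^2=X^{-1}Y^{-2}B$ and $A_2=zBE_2$. Strip $3$ then gives
\[B_1=E_3E_2^{-1}Bz^{-1}E_2=X^4YB,\]
so $X^5Y^3=1$. The other half of strip $4$ gives
\[A_0B=E_3B_1^{-1}E_4B=XY^{-3}X^{-1}=X^5 .\]
The remaining strips give $\omega=(A_0B)^{d-4}$. Since $\omega=X^{-1}YX^{-1}$, the element $Y$ is a power of $X$. So $\langle z,\omega\rangle=\langle X\rangle$, and $O=\langle B,X\rangle$ is dihedral.
\end{proof}

The classes in \eqref{arcs} belonging to different links are inequivalent under symmetries. So Propositions \ref{class} and \ref{exist} prove the first assertion of Theorem \ref{parallel}.

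\subsection{Uniqueness}

\begin{prop}\label{unique}
If $d$ is even, a symmetry takes $\alpha$ to one of the arcs \eqref{arcs}, up to isotopy and orientation.
\end{prop}

\begin{proof}
\emph{Step 1: wide cusps.} Give the interior of $F$ the symmetric hyperbolic metric in which both polygons are regular and ideal. The monodromy is obtained from an isometry $\rho$ by sliding the boundary back one corner in a collar. Here $\rho$ exchanges the polygons and shifts the sides by one.

The polygons lift to a tessellation of $\mathbb H^2$. For a cusp $u$, let $\varphi_u$ be the lift of $\rho$ that fixes $u$ and moves each polygon at $u$ to the adjacent one. A \emph{diagonal} is a geodesic joining two vertices of one polygon. Sides count as diagonals.

Let $\ta=[p,q]$ be a geodesic lift of $\alpha$. Since $d$ is even, $\alpha$ joins the two components of $\partial F$, so the sliding in the collar creates no intersections. Thus $p_1,\dots,p_{\nu-1}$ are the crossings of the geodesics $\alpha$ and $\rho(\alpha)$. They correspond bijectively to the lifts $\varphi_1,\dots,\varphi_{\nu-1}$ of $\rho$ for which $\varphi_i\ta$ crosses $\ta$. Put $\varphi_0=\varphi_p$ and $\varphi_\nu=\varphi_q$.

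Call a cusp $u$ \emph{wide} if $\varphi_u\ta$ crosses $\ta$. In that case $\varphi_u=\varphi_i$ for some $0<i<\nu$. The corresponding lift of $h$ fixes the boundary line at $u$, so $r([p,u])=\ell_i$.

Given a cusp $v$, choose upper half-plane coordinates, of either orientation, in which $v=\infty$, $\varphi_v(z)=z+1$, and the sides at $v$ lie over the integers. For each finite cusp $u$ there is $c_u>0$ with
\begin{equation}\label{par}
\frac1{\varphi_u(z)-u}=\frac1{z-u}-c_u ,
\end{equation}
and $c_0=4\cos^2(\pi/d)<4$. Let $S\supset\Z$ be the set of finite vertices of the polygons at $\infty$. The map $\varphi_u$ turns by only one polygon, and $\varphi_u^{\pm1}(\infty)=u\mp1/c_u$. Hence
\begin{equation}\label{gap}
\text{the open intervals $(u-1/c_u,\,u)$ and $(u,\,u+1/c_u)$ miss $S$.}
\end{equation}

Suppose $\ta$ crosses the side $[0,\infty]$, and has endpoints $-x<0<y$. Then $\infty$ is wide if $x+y>1$. Otherwise $\frac1x+\frac1y\ge4>c_0$, and $0$ is wide. So every side crossed by $\ta$ has a wide endpoint.

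Consecutive sides crossed by $\ta$ belong to one polygon. Hence there is a path of diagonals from $p$ to $q$ whose interior vertices are wide endpoints of sides crossed by $\ta$. Fix a shortest such path.

If $\nu=1$, there are no wide cusps, so $\ta$ is a diagonal. By its class, $\alpha$ is a side. If $\nu=2$, the path is $p,u,q$ for some $u$, since $Q(\alpha)=2$.

\emph{Step 2: the cases $\nu=3,4$.} Orient $\alpha$ as in Proposition \ref{weights}. If $\nu=3$, put $u=p$. If $\nu=4$, then $Q(\ell_2)=Q(\ell_3)=2$ by \eqref{comp}. So the vertex $u$ that follows $p$ on the path has $\varphi_u=\varphi_1$. In both cases $\varphi_u=\varphi_{\nu-3}$ and $Q([u,q])=3$. The rest of the path is $u,v,q$ or $u,v',v,q$, where $\varphi_v$ and $\varphi_{v'}$ are among $\varphi_{\nu-2},\varphi_{\nu-1}$. We claim that $[u,q]$ crosses exactly one side.

The parallel arcs $\beta_{\nu-2}$ and $\beta_\nu$ determine the same deck transformation
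\[\gamma=\varphi_u\varphi_{\nu-2}^{-1}=\varphi_{\nu-1}\varphi_q^{-1}.\]
The rectangle between them lifts to a rectangle with edges on $\ta$, $\varphi_u\ta$, $\gamma\ta$ and $\varphi_{\nu-1}\ta$. Its translate by $\gamma^{-1}$ has an ideal vertex $q$, with adjacent edges on $\ta$ and $\varphi_q\ta$. The oriented line $\gamma^{-1}\ta$ runs along an edge of this translate and then crosses $\varphi_q\ta$. Hence
\begin{equation}\label{sep}
\varphi_{\nu-2}\varphi_u^{-1}(q)\ \text{ is separated from $p$ by }\ \varphi_q\ta .
\end{equation}
Translating by $\varphi_{\nu-1}^{-1}$ instead shows that $\varphi_{\nu-1}^{-1}\varphi_u(q)$ is separated from $p$ by $\varphi_q^{-1}\ta$. So, after replacing every $\varphi$ by its inverse if necessary, we may assume that \eqref{sep} holds with $\varphi_v$ in place of $\varphi_{\nu-2}$.

Take coordinates with $v=\infty$ as in Step 1. Then $q\in S$ and $|p-q|>1$. By \eqref{gap} we have $c_q\ge1$. So \eqref{par} gives $\varphi_q(p)<q$, and $p$ lies outside the interval $(\varphi_q(p),q)$. Put $\zeta=\varphi_u^{-1}(q)$. Then \eqref{sep} says that
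\[\varphi_q(p)<\zeta+1<q .\]
If $u>q$, then $q\le u-1/c_u$ by \eqref{gap}. Now \eqref{par} gives $\zeta>u$ or $\zeta=\infty$, a contradiction. So $u<q$, and $\zeta\in(u,u+1/c_u)$.

No side crosses $[q,\infty]$, and $u$ is either $p$ or an endpoint of a side crossed by $\ta$. Hence $p<q$, and so $\varphi_q(p)>q-1/c_q$. Let $q'$ be the predecessor of $q$ in $S$. By \eqref{gap} we have $\zeta\in(q'-1,q-1)$, and therefore $u\in[q'-1,q-1)$.

The interval $(q'-1,q)$ contains exactly one integer. So if $u=q'-1$, the claim holds. Otherwise $u\notin S$, so the path contains $v'$, and $v'\in\{q'-1,q-1\}$. Then $[v',q]$ crosses at most one side. By Proposition \ref{weights}(c) it has $Q=1$, so it is a diagonal. This contradicts the minimality of the path and proves the claim.

Since $Q([u,q])=3$, the geodesic $[u,q]$ projects to an arc of the form $(x^\pm;j;x^\mp)$. If $\nu=3$, this shows that $\alpha$ is $\alpha_2$ up to symmetry.

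\emph{Step 3: the cases $\nu=2,4$.} Here $d\ge6$. Let $\kappa$ and $\kappa'$ be the projections of $[p,u]$ and $[u,q]$. The class of the diagonal $\kappa$ is the indicator function of a cyclic interval $\{a,\dots,b-1\}$, and $\ell_1=e_a-e_b$. Since $\pi(1)=1$, \eqref{pos} reads
\[\sigma_a-\sigma_b=1=\sigma_{b-1}-\sigma_{a-1}.\]
Symmetries preserve this pair of equations, so we may take $\sigma$ to be as in \eqref{arcs}. The only solutions are $(a,b)=(1,5)$ and, if $\nu=2$, also $(a,b)=(3,4)$. Reversing $\alpha$ and applying $\iota$ turns the second into the first. So let $(a,b)=(1,5)$.

The class of $\kappa'$ is now $(0,0,1,0,\dots,0)$ if $\nu=2$, and $(0,1,2,0,\dots,0)$ if $\nu=4$. Hence $\kappa'$ is $(3^-;;2^-)$ or $(3^-;2;3^+)$ respectively. The arc $\kappa$ is $(0^+;;4^+)$ or $(4^-;;0^-)$, and it must end on the component of $\partial F$ containing $3^-$. As $d$ is even, $\kappa=(0^+;;4^+)$.

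So $\alpha$ is homotopic to $\kappa$, followed by a path in $\partial F$ from $4^+$ to $3^-$, followed by $\kappa'$. The direct path gives $\alpha_3$ or $\alpha_4$. Every other path traverses the whole corner $0^+$. We show that this cannot happen.

A wide endpoint of the first side crossed by $\ta$ is joined to $p$ by a diagonal. This endpoint is $u$, because $Q(\ell_i)=1$ only for $i=1$. Since $\kappa$ is not a side, it follows that $\alpha$ begins in the same corner as $\kappa$, namely $0^+$. Now place $u$ at $\infty$. If the path traversed $0^+$, a unit interval belonging to that corner would lie between $p$ and $q$. Over this interval there is a vertical lift of $\alpha$, which would cross $\ta$. This is impossible, because $\alpha$ is embedded.
\end{proof}

This completes the proof of Theorem \ref{parallel}.

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{DIMS} and by taking mirror images, we may assume that $k=2$ and that the link is $T_4$. The knot has $\chi\ge-1>\chi(T_4)$. By Theorem \ref{parallel} it is $L(2,2)$ or $L(6,2)$, and the band is unique. These are the values of $m,n$ in (5) and (6).

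The listed tangles solve the equations. Indeed, it suffices to check one value of $w$ for each. For (5) take $w=1$, so that $U=(3)$. For (6) take $w=-1$ and use the identity $N(\frac13+\frac xy)=N(\frac{y+3x}{-x})$, which gives
\[N(\tfrac13+\tfrac25)=N(-\tfrac{11}2),\qquad N(\tfrac13-\tfrac35)=N(-\tfrac43)=N(4).\]
The linking number is $+2$, since none of (1)--(4) allows $k=2$ for these $m,n$.

The band determines $U$ up to an orientation preserving homeomorphism of the ball that preserves the slopes $0$ and $\frac1w$, and hence up to the three $\pi$-rotations. These fix rational tangles, and at most exchange the summands in (6).
\end{proof}

\section{Proof of Theorem \ref{gone}}\label{genusone}

The cyclic surgery theorem is the usual tool for tangle equations at distance at least two \cite{ES,E}. To apply it at distance one, we divide by a symmetry. A similar device is used in \cite{WZ}.

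Since $\chi(L)=-2<\chi(K)$, Theorem \ref{known} shows that $K$ bounds a surface $F'$ obtained by cutting a plumbing $F$ of three unknotted annuli along an arc $\alpha$. The surface $F$ is a twice-punctured torus, and $\alpha$ joins its two boundary components.

Each annulus has a $\pi$-rotation that reverses its core and fixes the centers of its plumbing squares. Plumbing equivariantly gives a $\pi$-rotation $\iota$ of $S^3$ which restricts to the hyperelliptic involution of $F$. This involution has four fixed points and exchanges the boundary components. It preserves the isotopy class of every non-peripheral simple closed curve on $F$ (compare \cite{HaS}). In particular it preserves the curve that encloses $\alpha\cup\partial F$. That curve determines $\alpha$, so we may assume that $\iota$ reverses $\alpha$. Thus $\iota$ preserves $F'$ and $U$, and it rotates the band about an axis perpendicular to it.

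Let $X$ be the double branched cover of $U$, with covering involution $\theta$. The covers $\Sigma_K$ and $\Sigma_L$ of $K$ and $L$ are Dehn fillings of $X$ along slopes $\mu$ and $\lambda$ at distance one. The rotation $\iota$ exchanges diagonally opposite ends of $U$. So one of its lifts, $\tilde\iota$, acts on $\partial X$ as translation by $(\mu+\lambda)/2$. This lift is an involution, and it extends freely over both filling tori. In the quotient torus, $\mu$ and $\lambda$ have distance two.

The axis of $\iota$ meets $F'$ in three points, so its preimage in $\Sigma_K$ is connected. That preimage enters the filling torus, where $\tilde\iota$ has no fixed points. Hence $\tilde\iota$ is free on $\Sigma_K$, and therefore on $X$ and $\Sigma_L$.

Let $\Sigma$ be $\Sigma_K$ or $\Sigma_L$. It is the union of two copies of the exterior $M$ of $F'$ or $F$ respectively, and $H_1(M)\to H_1(\Sigma)$ is onto. The lift of $\iota$ that preserves each copy has fixed points, so it is $\theta\tilde\iota$. By Alexander duality it acts as $-1$ on $H_1(M)$, and hence on $H_1(\Sigma)$. The involution $\theta$ also acts as $-1$. So $\tilde\iota$ acts trivially on the cyclic group $\pi_1(\Sigma)$. It follows that $\pi_1(\Sigma/\tilde\iota)$ is a finite abelian $3$-manifold group, and is therefore cyclic.

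The manifold $X$ is irreducible. Otherwise a closed summand of $X$ would equal both $\Sigma_K$ and $\Sigma_L$, whose first homology groups have orders of different parity. So $X/\tilde\iota$ is irreducible and has two cyclic fillings at distance two. By the cyclic surgery theorem \cite{CGLS} it is Seifert fibered, and so is $X$. The base of $X$ is a disk, because $H_1(\Sigma_K)$ has odd order and $\Sigma_K$ is a lens space or $S^3$. A tangle whose double branched cover is Seifert fibered over a disk is a generalized Montesinos tangle \cite{E}; see also \cite{BB}. \qed

\section{Summary}\label{summary}

The band surgeries between $N(\frac{4mn-1}{2m})$ and a $(2,2k)$-torus link are now known for all $m$, $n$, $k$ and both orientations. For the parallel orientation the classification extends to all $2$-bridge knots of genus less than $k$. By Remark \ref{sharp}, the solutions in this range include tangles that are not generalized Montesinos, and so lie outside the lists of \cite{D}.

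We have not treated knots of genus at least $k$ with the parallel $(2,2k)$-torus link, or knots of genus at least two with the antiparallel one. For odd $d$, Theorem \ref{parallel} determines the products and Proposition \ref{class} determines the homology class of the band, but we have not proved that the band is unique.

\begin{thebibliography}{99}
\bibitem{BB} K. Baker and D. Buck, \emph{The classification of rational subtangle replacements between rational tangles}, Algebr. Geom. Topol. 13 (2013).
\bibitem{BI} D. Buck and K. Ishihara, \emph{Coherent band pathways between knots and links}, arXiv:1408.1799.
\bibitem{BIRS} D. Buck, K. Ishihara, M. Rathbun and K. Shimokawa, \emph{Band surgeries and crossing changes between fibered links}, J. London Math. Soc. 94 (2016).
\bibitem{CGLS} M. Culler, C. Gordon, J. Luecke and P. Shalen, \emph{Dehn surgery on knots}, Ann. of Math. 125 (1987).
\bibitem{D} I. Darcy, \emph{Solving unoriented tangle equations involving 4-plats}, J. Knot Theory Ramifications 14 (2005).
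\bibitem{DIMS} I. Darcy, K. Ishihara, R. Medikonduri and K. Shimokawa, \emph{Rational tangle surgery and Xer recombination on catenanes}, Algebr. Geom. Topol. 12 (2012).
\bibitem{E} C. Ernst, \emph{Tangle equations}, J. Knot Theory Ramifications 5 (1996).
\bibitem{ES} C. Ernst and D. W. Sumners, \emph{A calculus for rational tangles: applications to DNA recombination}, Math. Proc. Cambridge Philos. Soc. 108 (1990).
\bibitem{G} I. Grainge et al., \emph{Unlinking chromosome catenanes in vivo by site-specific recombination}, EMBO J. 26 (2007).
\bibitem{HaS} A. Haas and P. Susskind, \emph{The geometry of the hyperelliptic involution in genus two}, Proc. Amer. Math. Soc. 105 (1989).
\bibitem{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot complements}, Invent. Math. 79 (1985).
\bibitem{HS} M. Hirasawa and K. Shimokawa, \emph{Dehn surgeries on strongly invertible knots which yield lens spaces}, Proc. Amer. Math. Soc. 128 (2000).
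\bibitem{HR} C. Hodgson and J. H. Rubinstein, \emph{Involutions and isotopies of lens spaces}, Lecture Notes in Math. 1144, Springer, 1985.
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007).
\bibitem{IS} K. Ishihara and K. Shimokawa, \emph{Band surgeries between knots and links with small crossing numbers}, Prog. Theor. Phys. Suppl. 191 (2011).
\bibitem{LMV} T. Lidman, A. Moore and M. Vazquez, \emph{Distance one lens space fillings and band surgery on the trefoil knot}, arXiv:1710.07418.
\bibitem{Li} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007).
\bibitem{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.
\bibitem{MNR} F. Manjarrez-Guti\'errez, V. N\'u\~nez and E. Ram\'irez-Losada, \emph{Circular handle decompositions of free genus one knots}, arXiv:1310.3862.
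\bibitem{Mu} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. 117 (1965).
\bibitem{OZ} R. Osborne and H. Zieschang, \emph{Primitives in the free group on two generators}, Invent. Math. 63 (1981).
\bibitem{Sa} M. Sakuma, \emph{Minimal genus Seifert surfaces for special arborescent links}, Osaka J. Math. 31 (1994).
\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Link genus and the Conway moves}, Comment. Math. Helv. 64 (1989).
\bibitem{St} J. Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983).
\bibitem{WZ} S. Wang and Q. Zhou, \emph{Symmetry of knots and cyclic surgery}, Trans. Amer. Math. Soc. 330 (1992).
\end{thebibliography}

\end{document}
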